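# Principal components of spiked covariance matrices, one sample at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bao, Ding, Wang and Wang on the joint fluctuations of an outlier eigenvalue of a spiked covariance matrix and an arbitrary component of its eigenvector. We add the samples one at a time while moving the spectral parameter along a straight line. Along this line the resolvent is a martingale up to an error of order $1/N$, and the theorem follows from the martingale central limit theorem. No local law or cumulant expansion is used. The only spectral result we quote is the classical bound on the norm of a matrix with independent entries.

## 1. The theorem

### Setting

Let $X$ be a real $M\times N$ matrix with independent entries satisfying
$$\mathbb E X_{lk}=0,\qquad \mathbb E X_{lk}^2=1/N,\qquad \mathbb E|\sqrt N X_{lk}|^p\le C_p\quad\text{for all }p.$$
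Suppose the variables $\sqrt N X_{lk}$ have a common fourth cumulant $\kappa_4$. Put $y=M/N$ and
$$S=\sum_{j=1}^r d_jv_jv_j^T,\qquad \Sigma=I+S,\qquad Q=\Sigma^{1/2}XX^T\Sigma^{1/2}.$$
Here $r$ is fixed, $d_1\ge\dots\ge d_r>0$, and the $v_j$ are deterministic and orthonormal.

Fix $i$ and write $d=d_i$, $v=v_i$. Let $\mu$ be the $i$th largest eigenvalue of $Q$, with unit eigenvector $\xi$. We assume that, for some fixed $\delta>0$,
$$d\ge\sqrt y+\delta,\qquad \delta\le y\le\delta^{-1},\qquad d_1\le\delta^{-1},\qquad |d-d_j|\ge\delta\quad(j\ne i).\tag{1}$$
This covers the setting of [1]. For fixed distinct spikes, the last two conditions hold automatically after decreasing $\delta$. For spikes that vary with $N$, they keep the covariance below bounded, and the proof in [1] uses them too.

An event has *high probability* if its complement has probability $O(N^{-L})$ for every $L$. We write $Y\prec\Phi$, or $Y=O_\prec(\Phi)$, if for every $\epsilon>0$ we have $|Y|\le N^\epsilon\Phi$ with high probability. We write $Y_N\simeq Y_N'$ if both sequences are tight and $\mathbb Ef(Y_N)-\mathbb Ef(Y_N')\to0$ for every bounded continuous $f$.

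Define
$$\theta(\zeta)=1+\zeta+y+\frac y\zeta,\qquad \rho(\zeta)=\frac{\zeta^2-y}{\zeta(\zeta+y)}.$$
Without an argument, $\rho$ and $\rho'$ are evaluated at $d$. For a deterministic unit vector $w$, put $c=\langle w,v\rangle$, $w_\perp=w-cv$, and
$$\hat v=c(1+d)\rho'\,v,\qquad \varsigma=2\rho\sqrt{1+d}\,(d-S)^{-1}\Sigma^{1/2}w_\perp .$$
The inverse is taken on $v^\perp$, so $\varsigma\perp v$. These are the vectors $\widehat{\boldsymbol v}_i$ and $\boldsymbol\varsigma_i$ of [1]. Finally, let
$$\lambda=\frac{(1+d)(d^2-y)}{d^2},\quad \omega=\frac{d^2}{d^2-y},\quad h=\frac{1+d}{d+y},\quad [a,b]=\kappa_4\sum_{l=1}^M a(l)b(l)v(l)^2 .$$

**Theorem** (the main theorem of [1]). *There are random variables $\Upsilon,\Theta,\Lambda$ such that*
$$\mu=\theta(d)+\frac{\Upsilon}{\sqrt N}+O_\prec(N^{-1}),\tag{2}$$
$$\langle w,\xi\rangle^2=\rho c^2+\frac{c\,\Theta}{\sqrt N}+\frac{\Lambda^2}{N}+O_\prec\Big(\frac{|c|}N+N^{-3/2}\Big),\tag{3}$$
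*and $(\Upsilon,\Theta,\Lambda)\simeq\mathcal N(0,\mathcal V)$, where*
$$\begin{aligned}
\mathcal V_{11}&=\lambda^2\big(2\omega+[v,v]\big),\\
\mathcal V_{12}&=\frac{2cy(1+d)^3}{d(d+y)^2}+\lambda[\hat v+\varsigma,v],\\
\mathcal V_{13}&=-\frac{\lambda}{2\sqrt\rho}[\varsigma,v],\\
\mathcal V_{22}&=\frac{2c^2yh^2(1+yh^2)}{d^2-y}+\omega\|\varsigma\|^2+[\hat v+\varsigma,\hat v+\varsigma],\\
\mathcal V_{23}&=-\frac1{2\sqrt\rho}\big(\omega\|\varsigma\|^2+[\hat v+\varsigma,\varsigma]\big),\\
\mathcal V_{33}&=\frac1{4\rho}\big(\omega\|\varsigma\|^2+[\varsigma,\varsigma]\big).
\end{aligned}$$

**Two misprints in [1].** There, $\mathcal V_{13}$ lacks the factor $\kappa_4$, and the part $\omega\|\varsigma\|^2+[\varsigma,\varsigma]$ of $\mathcal V_{23}$ has the opposite sign. A correction is necessary. For $c=0$, the printed entries give $\operatorname{Var}(\Theta-2\sqrt\rho\,\Lambda)=0$, but also
$$\operatorname{Cov}(\Upsilon,\Theta-2\sqrt\rho\,\Lambda)=\lambda(\kappa_4+1)\sum_l\varsigma(l)v(l)^3,$$
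which is nonzero in general. The other four entries agree with [1]. For $\mathcal V_{22}$, which we have written more compactly, this is checked in Section 6.

### Previous proofs

Paul [3] treated Gaussian data. When the spiked coordinates are independent of the remaining ones, one can condition on the latter and apply a central limit theorem (CLT) for quadratic forms; see Bai and Yao [4] and Johnstone and Yang [5]. That independence is unavailable for non-Gaussian entries and arbitrary directions $v_j$.

The proof in [1] handles this general case. It quotes the isotropic and averaged local laws [6, 7], eigenvalue rigidity, and the outlier location estimates of [8]. It expands a contour integral to second order. It then proves a CLT for bilinear forms of the resolvent by a moment recursion, using cumulant expansions that involve four derivatives in the matrix entries. The sequel [2] extends this method to multiple, diverging and nearly critical spikes, which we do not consider.

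There are other routes to resolvent CLTs. Yang [9] treats general populations, again starting from local laws. Bai, Miao and Pan [10] treat i.i.d. entries with $\kappa_4=0$, using the Doob martingale of the full resolvent. That approach requires estimates on products of conditional expectations of leave-one-out resolvents, and a separate computation of the mean. Stark and Dörnemann [11] recently obtained $O_{\mathbb P}(N^{-1/2})$ bounds for such bilinear forms by leave-one-out arguments, without local laws.

### What is new

The contribution is the proof. Let $x_1,\dots,x_N$ be the columns of $X$, and set
$$H_k=\sum_{j\le k}x_jx_j^T,\qquad \theta_t(\zeta)=(\zeta+y)\Big(1+\frac t\zeta\Big),\qquad F_k(\zeta)=(\zeta+y)\big(\theta_{k/N}(\zeta)-H_k\big)^{-1}.$$
Then $F_0=I$, and $F_N$ is a multiple of the resolvent of $XX^T$ at $\theta_1(\zeta)=\theta(\zeta)$. The Sherman–Morrison formula gives
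$$F_k-F_{k-1}\approx\zeta^{-1}F_{k-1}\big(x_kx_k^T-N^{-1}I\big)F_{k-1},$$
and the right side is a martingale difference. Proposition 1 makes this precise.

This one computation supplies the centering, the isotropic estimate and the Gaussian limit. The covariance comes from the integral $\int_0^1(1-tu)^{-2}\,dt$. We use none of the lemmas of [1], and we do not need the Marchenko–Pastur law. Third cumulants never appear, so the assumption in [1] that they coincide is dropped.

The method has several antecedents. Adding rank-one terms successively and following characteristics goes back to Marchenko and Pastur [12]. Moving the spectral parameter at each update is also the basis of the barrier method [13, 14, 15]. Von Soosten and Warzel [16] used the approximate martingale property of the resolvent along characteristics for Wigner matrices, in continuous time. Reading the eigenvector from the eigenvalue equation and its normalization, as in Section 5, follows [3, 17].

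## 2. Standard tools

Let $\mathbb E_k$ denote conditional expectation given $x_1,\dots,x_k$. Put
$$q_k(A)=x_k^TAx_k-N^{-1}\operatorname{tr}A .$$
From now on, $a$ and $b$ denote deterministic real vectors of bounded norm. We use three textbook facts.

**(A) Norm bound.** For fixed $t\in(0,1]$ and $\gamma>0$, with high probability,
$$\|H_{\lceil tN\rceil}\|\le(\sqrt t+\sqrt y)^2+\gamma .$$
This is the moment-method bound of Geman and of Yin, Bai and Krishnaiah. See [18, Theorem 5.9], applied after truncating the $\sqrt NX_{lk}$ at $N^{1/4}$ and recentering. It is also a weak consequence of [6, Theorem 2.10].

**(B) Quadratic forms** [18, Lemma B.26]. For a deterministic complex matrix $A$ and $p\ge2$,
$$\|q_k(A)\|_{L^p}\le C_pN^{-1}\|A\|_{\rm HS}.$$
Moreover, direct expansion gives
$$N^2\,\mathbb E\,q_k(A)q_k(\tilde A)=\operatorname{tr}A\tilde A+\operatorname{tr}A\tilde A^T+\kappa_4\sum_lA_{ll}\tilde A_{ll}.\tag{4}$$
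Both statements apply conditionally when the matrices depend only on $x_1,\dots,x_{k-1}$.

**(C) Martingales** [19, Theorem 2.10, Corollary 3.1 and the remarks following it]. Martingale differences $\Delta_k$ satisfy Burkholder's inequality
$$\Big\|\sum_k\Delta_k\Big\|_{L^p}^2\le C_p\sum_k\|\Delta_k\|_{L^p}^2\qquad(p\ge2).$$
If a real martingale difference array satisfies $\sum_k\mathbb E\Delta_k^4\to0$, and $\sum_k\mathbb E_{k-1}\Delta_k^2$ tends in probability to a constant $\sigma^2\ge0$, then $\sum_k\Delta_k$ tends in law to $\mathcal N(0,\sigma^2)$.

By Markov's inequality, bounds $\|Y\|_{L^p}\le C_p\Phi$ for all $p$ imply $Y\prec\Phi$.

## 3. The resolvent is almost a martingale

Let $\mathcal D$ and $\mathcal D'$ be the closed complex discs with center $d$ and radii $\delta/2$ and $\delta/4$. For $\zeta\in\mathcal D$ and $t\in[0,1]$,
$$\operatorname{Im}\theta_t(\zeta)=\Big(1-\frac{ty}{|\zeta|^2}\Big)\operatorname{Im}\zeta,\qquad \theta_t(\zeta)-(\sqrt t+\sqrt y)^2=\frac{(\zeta-\sqrt{ty})^2}{\zeta}.$$
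Hence $\theta_t(\zeta)$ lies outside $[0,(\sqrt t+\sqrt y)^2]$. By (1) and compactness, its distance from this interval is at least $2\gamma$, for some $\gamma=\gamma(\delta)>0$. Define
$$\Omega_k=\big\{\|H_k\|\le(\sqrt{k/N}+\sqrt y)^2+\gamma\big\},\qquad \Omega=\bigcap_{k=0}^N\Omega_k .$$
Since $\|H_k\|$ increases with $k$, fact (A) at finitely many values of $t$ shows that $\Omega$ has high probability. On $\Omega$ we have $\|F_k\|\le C$ and $\|x_k\|^2\le\|H_k\|\le C$. Off $\Omega$ we redefine $F_k=I$.

To pass from $F_{k-1}$ to $F_k$, we first move the spectral parameter and then add $x_k$. The intermediate matrix is
$$G_k(\zeta)=(\zeta+y)\big(\theta_{k/N}(\zeta)-H_{k-1}\big)^{-1}\ \text{ on }\Omega_{k-1},\qquad G_k=0\ \text{ otherwise}.$$
It is symmetric, holomorphic in $\zeta$, and depends only on $x_1,\dots,x_{k-1}$. It satisfies $\|G_k\|+\|G_k'\|\le C$ on the whole probability space.

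**Proposition 1.** *Uniformly in $k\le N$, $\zeta\in\mathcal D$ and $a,b$,*
$$\zeta\,a^T(F_k-I)b=\sum_{j\le k}q_j(G_jba^TG_j)+O_\prec(N^{-1}).\tag{5}$$
*In particular,*
$$a^T(F_k-I)b\prec N^{-1/2},\qquad a^T(G_k-I)b\prec N^{-1/2}.\tag{6}$$

*Proof.* **One step.** On $\Omega$,
$$G_k^{-1}=F_{k-1}^{-1}+\frac I{N\zeta},\qquad F_k^{-1}=G_k^{-1}-\frac{x_kx_k^T}{\zeta+y}.$$
The resolvent identity and the Sherman–Morrison formula give
$$G_k-F_{k-1}=-\frac{G_k^2}{N\zeta}+O(N^{-2}),\qquad F_k-G_k=\beta_k\,G_kx_kx_k^TG_k,\tag{7}$$
where the error is in operator norm and
$$\beta_k=\frac1{\zeta+y-x_k^TG_kx_k}=\frac{\zeta+y+x_k^TF_kx_k}{(\zeta+y)^2}=O(1).$$

Put $e_k=N^{-1}\operatorname{tr}(F_k-I)$, which is $O(1)$. By (7),
$$\varepsilon_k:=x_k^TG_kx_k-y=q_k(G_k)+e_{k-1}+O(N^{-1}).$$
Since $\beta_k=(\zeta-\varepsilon_k)^{-1}$, we have
$$\zeta\beta_k=1+\frac{\varepsilon_k+\beta_k\varepsilon_k^2}\zeta=1+\frac{q_k(G_k)}\zeta+O\big(|e_{k-1}|+|q_k(G_k)|^2+N^{-1}\big).$$

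Let $B$ be either $ba^T$ or $I/N$, and put $A_k=G_kBG_k$ and $s_k=x_k^TA_kx_k$. Both $B$ and $A_k$ have bounded trace norm. Substituting into (7), we get on $\Omega$
$$\begin{aligned}\zeta\operatorname{tr}B(F_k-F_{k-1})={}&q_k(A_k)+\zeta^{-1}q_k(G_k)s_k\\&+O\Big(\big(|e_{k-1}|+|q_k(G_k)|^2+N^{-1}\big)|s_k|+N^{-2}\Big).\end{aligned}\tag{8}$$

**Summation.** By (B),
$$\|q_k(G_k)\|_{L^p}\le C_pN^{-1/2},\qquad \|q_k(A_k)\|_{L^p}+\|s_k\|_{L^p}\le C_pN^{-1}.$$
Thus $q_k(G_k)s_k$ has $L^p$ norm $O(N^{-3/2})$. Its conditional mean is $\mathbb E_{k-1}q_k(G_k)q_k(A_k)$. This is $O(N^{-2})$ by (4), because $G_k$ has bounded operator norm and $A_k$ has bounded trace norm. Subtracting the conditional means and applying Burkholder's inequality gives
$$\sum_{j\le k}q_j(G_j)s_j\prec N^{-1}.$$
Also, $(|q_j(G_j)|^2+N^{-1})|s_j|\prec N^{-2}$. Summing (8) therefore yields
$$\zeta\operatorname{tr}B(F_k-I)=\sum_{j\le k}q_j(A_j)+O\Big(\sum_{j\le k}|e_{j-1}||s_j|\Big)+O_\prec(N^{-1}).\tag{9}$$

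First take $B=I/N$. Then $\|A_j\|_{\rm HS}\le CN^{-1/2}$, so the martingale in (9) is $O_\prec(N^{-1})$ by (B) and (C). Moreover $|s_j|\le C/N$ on $\Omega$. Hence
$$|e_k|\le\frac CN\sum_{j<k}|e_j|+O_\prec(N^{-1}).$$
A union bound over $k$ and the discrete Gronwall inequality give $\max_k|e_k|\prec N^{-1}$.

Now take $B=ba^T$. Since $s_j\prec N^{-1}$, equation (9) becomes (5). The martingale in (5) is $O_\prec(N^{-1/2})$ by (B) and (C). Together with (7), this gives (6). ∎

**Differentiating the estimates.** On $\Omega$, the expressions in (5) and (6) are holomorphic in $\zeta$, with Lipschitz constants at most $N^C$. A union bound over a polynomially fine grid shows that the estimates hold simultaneously for all $k$ and all $\zeta\in\mathcal D$. By Cauchy's formula, they may be differentiated any fixed number of times on $\mathcal D'$, with the same error bounds. In particular, we may evaluate them at random points of $\mathcal D'$.

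## 4. The Gaussian limit

Put $W_a(\zeta)=\sqrt N\,\zeta\,a^T(F_N(\zeta)-I)v$.

**Proposition 2.** *Any fixed finite family of the variables $W_a(d)$ and $W_a'(d)$ is asymptotically centered Gaussian, in the sense of $\simeq$. The covariances are the values at $\zeta=\eta=d$ of*
$$\Gamma_{ab}(\zeta,\eta)=\frac{\langle a,b\rangle+\langle a,v\rangle\langle b,v\rangle}{1-y/(\zeta\eta)}+[a,b]\tag{10}$$
*and of its corresponding derivatives in $\zeta$ and $\eta$.*

*Proof.* By (5),
$$W_a(\zeta)=\sum_{k=1}^N\Delta_k^a(\zeta)+O_\prec(N^{-1/2}),\qquad \Delta_k^a=\sqrt N\,q_k(G_kva^TG_k),$$
and this can be differentiated at $d$. The martingale differences $\Delta_k^a(d)$ and $(\Delta_k^a)'(d)$ are real. Their fourth moments are $O(N^{-2})$ by (B). It remains to compute their conditional covariances.

For $\zeta,\eta\in\mathcal D'$, write $G=G_k(\zeta)$, $\tilde G=G_k(\eta)$ and $t=k/N$. These two matrices commute, and (4) gives
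$$\begin{aligned}N\,\mathbb E_{k-1}\Delta_k^a(\zeta)\Delta_k^b(\eta)={}&(a^TG\tilde Gb)(v^TG\tilde Gv)+(a^TG\tilde Gv)(b^TG\tilde Gv)\\&+\kappa_4\sum_l(Ga)_l(Gv)_l(\tilde Gb)_l(\tilde Gv)_l .\end{aligned}\tag{11}$$

Consider the last term. Applying (6) to the coordinate vectors gives $\|Ga-a\|_\infty\prec N^{-1/2}$, and likewise for the other three vectors. All these vectors have bounded Euclidean norm. Replacing one factor at a time shows that the last term of (11) equals $[a,b]+O_\prec(N^{-1/2})$.

For the other terms, note that $\theta_t(\eta)-\theta_t(\zeta)=(\eta-\zeta)(1-ty/(\zeta\eta))$. On $\Omega$, the resolvent identity therefore reads
$$\Big(1-\frac{ty}{\zeta\eta}\Big)G\tilde G=G-(\zeta+y)\frac{\tilde G-G}{\eta-\zeta}.$$
The divided difference is the average of $G_k'$ over the segment $[\zeta,\eta]$. So (6) and its derivative give, for all $a,b$,
$$a^TG\tilde Gb=\frac{\langle a,b\rangle}{1-ty/(\zeta\eta)}+O_\prec(N^{-1/2}).$$

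Insert this in (11) and sum over $k$. The result is a Riemann sum for
$$\int_0^1\frac{dt}{(1-tu)^2}=\frac1{1-u},\qquad u=\frac y{\zeta\eta},$$
where $|u|$ is bounded by a constant less than $1$. Hence, simultaneously for $\zeta,\eta\in\mathcal D'$,
$$\sum_k\mathbb E_{k-1}\Delta_k^a(\zeta)\Delta_k^b(\eta)=\Gamma_{ab}(\zeta,\eta)+O_\prec(N^{-1/2}).$$
By Cauchy's formula, this may be differentiated in both variables at $(d,d)$.

The proposed covariance matrices are bounded, so every subsequence has a further subsequence along which they converge. Along it, the martingale CLT (C) applies to every linear combination of our variables. This proves the proposition. ∎

## 5. The eigenvalue and the eigenvector

We now express everything through the three variables
$$Z_1=W_v(d),\qquad Z_2=W_v'(d),\qquad Z_3=W_\varsigma(d),$$
each of which is $O_\prec(1)$ by (6). We work on $\Omega$. Put $H=XX^T$ and $K(z)=H(z-H)^{-1}$. From the definition of $F_N$,
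$$\zeta K(\theta(\zeta))=I+R(\zeta),\qquad R(\zeta):=(1+\zeta)(F_N(\zeta)-I).\tag{12}$$
By (6), the function $a^TRb$ and its first two derivatives are $O_\prec(N^{-1/2})$ on $\mathcal D'$. Also,
$$a^TR(\zeta)v=N^{-1/2}(1+1/\zeta)W_a(\zeta).$$

**Step 1: location.** Let $\zeta\in\mathcal D'$ be real, so that $z=\theta(\zeta)>\|H\|$. The matrix $Q$ has the same nonzero eigenvalues as $X^T\Sigma X$. Put $T=S^{1/2}X(z-X^TX)^{-1/2}$. Then $X^T\Sigma X-z$ is congruent to $T^TT-I$, and $TT^T=S^{1/2}K(z)S^{1/2}$. By Sylvester's law of inertia and (12),
$$\#\{\text{eigenvalues of }Q\text{ above }\theta(\zeta)\}=\#\{\text{eigenvalues of }S+S^{1/2}R(\zeta)S^{1/2}\text{ above }\zeta\}.$$
Since $S$ has fixed rank, $\|S^{1/2}RS^{1/2}\|\prec N^{-1/2}$. Fix a small $\epsilon>0$. By Weyl's inequality and (1), with high probability the count is $i-1$ at $\zeta=d+N^{-1/2+\epsilon}$ and $i$ at $\zeta=d-N^{-1/2+\epsilon}$. As $\theta$ is increasing near $d$, we conclude that
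$$\mu=\theta(\hat d)\qquad\text{with}\qquad \hat d-d\prec N^{-1/2}.$$

**Step 2: two exact equations.** Put $\phi=\Sigma^{-1/2}\xi$ and $\psi=S\phi$. Then $\|\phi\|\le1$, and $\psi$ is a combination of $v_1,\dots,v_r$ with bounded coefficients. Choose the sign of $\xi$ so that $\alpha:=\langle v,\phi\rangle\ge0$.

The equation $Q\xi=\mu\xi$ says that $H(\phi+\psi)=\mu\phi$, that is, $\phi=K(\mu)\psi$. By (12),
$$(\hat d-S)\phi=R(\hat d)\psi .\tag{13}$$
Since $K^2+K=-zK'$, the normalization of $\xi$ says that
$$1=\phi^T(\phi+\psi)=-\mu\,\psi^TK'(\mu)\psi .$$
Differentiating (12) and using $\theta'(\zeta)/\theta(\zeta)=\rho(\zeta)/(1+\zeta)$, we rewrite this as
$$\psi^T\big(I+R(\hat d)-\hat dR'(\hat d)\big)\psi=\frac{\hat d^{\,2}\rho(\hat d)}{1+\hat d}.\tag{14}$$

**Step 3: directions orthogonal to $v$.** Let $a\perp v$. By (1), the vector $\tilde a=(d-S)^{-1}a\in v^\perp$ is bounded. Pairing (13) with $\tilde a$ gives
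$$\langle a,\phi\rangle=\tilde a^TR(\hat d)\psi-(\hat d-d)\langle\tilde a,\phi\rangle .\tag{15}$$
Hence $\langle a,\phi\rangle\prec N^{-1/2}$ for every such $a$. Applying this bound to $\tilde a$ and to the $v_j$ with $j\ne i$, we find
$$\langle\tilde a,\phi\rangle\prec N^{-1/2},\qquad \psi=d\alpha v+\sum_{j\ne i}O_\prec(N^{-1/2})\,v_j .\tag{16}$$
Insert (16) back into (15). Replacing $\hat d$ by $d$ in a bilinear form of $R$ or $R'$ costs $O_\prec(N^{-1})$, so
$$\langle a,\phi\rangle=\frac{(1+d)\alpha}{\sqrt N}W_{\tilde a}(d)+O_\prec(N^{-1}).\tag{17}$$

**Step 4: the direction $v$.** Inserting (16) in (14) gives
$$d^2\alpha^2\Big(1+\frac{(1+2/d)Z_1-(1+d)Z_2}{\sqrt N}\Big)=\frac{\hat d^{\,2}\rho(\hat d)}{1+\hat d}+O_\prec(N^{-1}).\tag{18}$$
In particular, $(1+d)\alpha^2=\rho+O_\prec(N^{-1/2})$, so $\alpha$ is bounded away from zero with high probability. Pair (13) with $v$, use (16), and divide by $\alpha$:
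$$\hat d-d=\frac{(1+d)Z_1}{\sqrt N}+O_\prec(N^{-1}).\tag{19}$$
The logarithmic derivative of $\zeta^2\rho(\zeta)/(1+\zeta)$ at $d$ is $\rho'/\rho+(1+2/d)/(1+d)$. When we substitute (19) into (18), the terms $(1+2/d)Z_1$ therefore cancel, leaving
$$\langle v,\xi\rangle^2=(1+d)\alpha^2=\rho+\frac{(1+d)(\rho'Z_1+\rho Z_2)}{\sqrt N}+O_\prec(N^{-1}).\tag{20}$$
Finally, take $a=\Sigma^{1/2}w_\perp$ in (17). Then $\tilde a=\varsigma/(2\rho\sqrt{1+d})$, and
$$\langle w_\perp,\xi\rangle=\frac{Z_3}{2\sqrt{\rho N}}+O_\prec(N^{-1}).\tag{21}$$

**Step 5: conclusion.** Define
$$\Upsilon=\lambda Z_1,\qquad \Theta=c(1+d)(\rho'Z_1+\rho Z_2)+Z_3,\qquad \Lambda=-\frac{Z_3}{2\sqrt\rho},\tag{22}$$
where the sign of $\Lambda$ follows [1]. Since $\mu=\theta(\hat d)$ and $(1+d)\theta'(d)=\lambda$, equation (19) gives (2). Next, square the identity
$$\langle w,\xi\rangle=c\langle v,\xi\rangle+\langle w_\perp,\xi\rangle .$$
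Using (20), (21) and $\langle v,\xi\rangle=\sqrt\rho+O_\prec(N^{-1/2})$, we obtain (3). The coefficients in (22) are bounded, so Proposition 2 shows that $(\Upsilon,\Theta,\Lambda)$ is asymptotically centered Gaussian.

## 6. The covariance

It remains to evaluate the contributions of the two terms of (10).

The term $[a,b]$ does not depend on $\zeta$ or $\eta$, so it contributes nothing to covariances involving $Z_2$. By (22), its contribution to $\mathcal V$ is the matrix of the form $[\cdot,\cdot]$ on the three vectors
$$\lambda v,\qquad \hat v+\varsigma,\qquad -\varsigma/(2\sqrt\rho).$$
This gives all the bracket terms in the theorem.

Since $\varsigma\perp v$, the first term of (10) contributes the following covariance matrix for $(Z_1,Z_2,Z_3)$:
$$\begin{pmatrix}\dfrac{2d^2}{d^2-y}&-\dfrac{2yd}{(d^2-y)^2}&0\\[2mm]-\dfrac{2yd}{(d^2-y)^2}&\dfrac{2y(d^2+y)}{(d^2-y)^3}&0\\[2mm]0&0&\omega\|\varsigma\|^2\end{pmatrix}.$$
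Put $m=d(1+d)$ and $n=d+y$. Then
$$d^2-y=m-n,\qquad \rho=\frac{m-n}{dn},\qquad \rho'=\frac{y(m+n)}{d^2n^2}.$$
For $U=\rho'Z_1+\rho Z_2$, this matrix gives
$$\operatorname{Cov}(Z_1,U)=\frac{2ym}{n^2(m-n)},$$
$$\operatorname{Var}U=\frac{2\big(y^2(m+n)^2-2y^2n(m+n)+y(d^2+y)n^2\big)}{d^2n^4(m-n)}=\frac{2y(1+yh^2)}{n^2(m-n)}.$$
Substituting in (22) gives the remaining terms of $\mathcal V$. This completes the proof of the theorem. ∎

**Agreement with [1].** In [1], the first term of our $\mathcal V_{22}$ appears as
$$\omega\|\hat v\|^2+c\,\frac{dy+d+2y}{(d+y)^2}\langle\hat v,v\rangle+c^2\frac{y(1+d)(d^2-y)}{d^2(d+y)^3}.$$
After taking out the factor $c^2y(1+d)/\big(d^2n^4(m-n)\big)$, this becomes
$$y(1+d)(m+n)^2+\big(y(1+d)+n\big)(m^2-n^2)+n(m-n)^2=2dmn^2(1+yh^2).$$
Restoring the factor gives $2c^2yh^2(1+yh^2)/(d^2-y)$, as claimed.

## References

1. Z. Bao, X. Ding, J. Wang, K. Wang, *Principal components of spiked covariance matrices in the supercritical regime*, arXiv:1907.12251.
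2. Z. Bao, X. Ding, J. Wang, K. Wang, *Statistical inference for principal components of spiked covariance matrices*, Ann. Statist. 50 (2022); arXiv:2008.11903.
3. D. Paul, *Asymptotics of sample eigenstructure for a large dimensional spiked covariance model*, Statist. Sinica 17 (2007).
4. Z. Bai, J. Yao, *Central limit theorems for eigenvalues in a spiked population model*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).
5. I. Johnstone, J. Yang, *Notes on asymptotics of sample eigenstructure for spiked covariance models with non-Gaussian data*, arXiv:1810.10427.
6. A. Bloemendal, L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Isotropic local laws for sample covariance and generalized Wigner matrices*, Electron. J. Probab. 19 (2014).
7. A. Knowles, J. Yin, *Anisotropic local laws for random matrices*, Probab. Theory Related Fields 169 (2017).
8. A. Bloemendal, A. Knowles, H.-T. Yau, J. Yin, *On the principal components of sample covariance matrices*, Probab. Theory Related Fields 164 (2016).
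9. F. Yang, *Linear spectral statistics of eigenvectors of anisotropic sample covariance matrices*, arXiv:2005.00999.
10. Z. Bai, B. Miao, G. Pan, *On asymptotics of eigenvectors of large sample covariance matrix*, Ann. Probab. 35 (2007).
11. T. Stark, N. Dörnemann, *Quantitative resolvent calculus for sample covariance matrices*, arXiv:2610.33087.
12. V. Marchenko, L. Pastur, *Distribution of eigenvalues for some sets of random matrices*, Math. USSR-Sb. 1 (1967).
13. J. Batson, D. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
14. N. Srivastava, R. Vershynin, *Covariance estimation for distributions with $2+\varepsilon$ moments*, Ann. Probab. 41 (2013).
15. D. Chafaï, K. Tikhomirov, *On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence*, Probab. Theory Related Fields 170 (2018).
16. P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019).
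17. F. Benaych-Georges, R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math. 227 (2011).
18. Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
19. P. Hall, C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
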